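\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Wc}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{Optimal density estimates for scalar BSDEs with measurable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bourguin and Schwarz proved that the scalar backward component $Y_t$ of a uniformly elliptic Markovian BSDE has a density when the terminal function is non-constant. They assume that all the data are differentiable and that the generator satisfies a structural condition. We remove the differentiability assumptions and find the optimal quantitative form of their theorem. The terminal function, the drift and the dependence of the generator on $(t,x)$ may be merely Borel, and the generator may grow quadratically. Unless the terminal function is almost everywhere constant,
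\[
\P(Y_t\in\Gamma)\le C\exp\bigl(-c\,(\log\log(1/|\Gamma|))^2\bigr)
\]
for all Borel sets $\Gamma$ of small measure. In every dimension $d\ge2$ this rate is attained by smooth data, and Lipschitz continuity of the diffusion coefficient cannot be relaxed to H\"older continuity. For Lipschitz generators we also dispense with the structural condition: in any finite-dimensional family of bounded perturbations of the terminal function, $Y_t$ has a density at every time in $(0,T)$, except for a set of perturbations of Hausdorff dimension at most three.
\end{abstract}

\noindent\textbf{Key words and phrases.} Backward stochastic differential equations; absolute continuity; anti-concentration; doubling inequalities; backward uniqueness; Remez inequality.

\medskip
\noindent\textbf{MSC2020 subject classifications.} Primary 60H10; Secondary 35B60, 35K58, 60E15.

\section{Introduction}

\subsection{Problem and setting}

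Let $W$ be a $d$-dimensional Brownian motion, and consider the system
\begin{equation}\label{eq:fbsde}
\left\{\begin{aligned}
X_t&=x_0+\int_0^tb(s,X_s)\dd s+\int_0^t\sigma(s,X_s)\dd W_s,\\
Y_t&=g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\dd s-\int_t^TZ_s\dd W_s,
\end{aligned}\right.
\end{equation}
with $X$ valued in $\R^d$ and $Y$ in $\R$. Bourguin and Schwarz \cite[Theorem 2.12]{BS} showed that $Y_t$ has a density for every $t\in(0,T)$ if $g$ is non-constant. They require bounded, uniformly elliptic forward coefficients, continuously differentiable data with several further bounds on the derivatives, and the structural condition $\nabla_xf(t,x,y,0)=0$. We ask which of these hypotheses are needed, and how strongly the law of $Y_t$ can concentrate.

\subsection{Main result and proof strategy}

Theorem~\ref{thm:main} keeps the boundedness and ellipticity, the Lipschitz continuity of $\sigma$, and the requirement that $f(t,x,y,0)$ not depend on $x$. Apart from these it uses only standard conditions for well-posedness. It shows that $Y_t$ has a density if and only if $g$ is not almost everywhere constant, and it gives the bound displayed in the abstract. Theorem~\ref{thm:sharp} shows that the bound and the Lipschitz condition are optimal for $d\ge2$. Theorem~\ref{thm:generic} treats generators without the structural condition.

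Write $Y_t=v(t,X_t)$. The proof in \cite{BS} applies unique continuation to $\nabla v$, which requires differentiating the equation. We apply it to the difference between $v$ and a spatially constant solution. Such a solution can be chosen to agree with $v$ at any given point. Doubling inequalities for the difference then show that $\nabla v(t,\cdot)$ is bounded below on half of every small cube. A stopping argument turns this into a bound on the measure of $\{v(t,\cdot)\in\Gamma\}$, without Malliavin calculus.

At distance $R$ from the origin the doubling exponent is at most $e^{CR}$. Our local estimates depend only polynomially on this exponent, so they remain useful up to $R\asymp\log\log(1/|\Gamma|)$. The Gaussian tail of $X_t$ beyond that radius gives the rate.

\subsection{Comparison with the existing literature}

The density criteria of \cite{AKH,AB,MPR} rest on sign conditions in dimension one. Unique continuation and backward uniqueness were used to prove non-degeneracy of $Z$ by Escauriaza, Schwarz and Xing \cite{ESX}, and to obtain fixed-time densities in \cite{BS}, which is the closest earlier work. We know of no earlier quantitative bound under mere non-constancy of $g$. Generic non-degeneracy results of a different kind, based on analytic dependence on a parameter, are due to Kramkov and Pulido \cite{KP}.

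Our main analytic input is the work of Escauriaza, Fern\'andez and Vessella \cite{EFV}. Studying critical points by subtracting the value at the centre is standard for elliptic equations \cite{NV}, for which propagation of smallness of gradients is proved in \cite{LM,TWZ}. For time slices of parabolic solutions, Huang and Jiang \cite{HJ} estimate nodal sets. Wang and Zhang \cite{WZ} combine caloric approximation with the Remez inequality to propagate smallness for the heat equation with a potential. Lemma~\ref{lem:local} uses these two tools for gradients, with variable coefficients. Lemma~\ref{lem:bu} is the theorem of Lions and Malgrange \cite{LiM} with a weight inserted, proved by logarithmic convexity \cite{AN}.

Our examples use the mode-switching idea of Pli\'s \cite{Pl}, Miller \cite{Mi} and Mandache \cite{Ma}. Parts (b) and (c) of Theorem~\ref{thm:sharp} are variants of their counterexamples. Part (a) is modelled on the doubly exponentially decaying eigenfunctions that Krymskii, Logunov and Pagano \cite{KLP} construct in three dimensions with $C^1$ coefficients. We work in non-divergence form and use modes that oscillate in time, which gives smooth coefficients and two dimensions.

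\subsection{Organization of the paper}

Section~\ref{sec:frame} states the results, and Section~\ref{sec:reg} constructs $v$. Section~\ref{sec:pde} contains the analytic estimates. The density theorems are proved in Section~\ref{sec:proofs} and their optimality in Section~\ref{sec:sharp}. Section~\ref{sec:app} gives applications.

\section{Framework, assumptions, and main theorems}\label{sec:frame}

\subsection{The Markovian framework}

We work in the augmented filtration $(\mathcal F_t)$ of $W$. Gradients are spatial, and $|\cdot|$ also denotes Lebesgue measure. Put
\[
A=\tfrac12\sigma\sigma^{\mathsf T},\qquad \Pc w=\partial_tw+\diver(A\nabla w),\qquad Q_r=[0,r^2]\times B_r .
\]
We write $w\in\Wc$ if $w$ belongs to $W^{1,2}_p$, for every finite $p$, on every compact cylinder in its domain. Then $w$ and $\nabla w$ are continuous. We write $w\in\Sc_M$ if, in addition,
\[
|\Pc w|\le M(|w|+|\nabla w|)\qquad\text{a.e.}
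\]
The constants $c,C>0$ may change from line to line.

\subsection{Assumptions}

\begin{assumption}[Forward coefficients]\label{as:F}
The drift $b$ is Borel. For some $K$ we have $|b|+|\sigma|\le K$, $\sigma\sigma^{\mathsf T}\ge K^{-1}I_d$, and $|\sigma(t,x)-\sigma(s,x')|\le K(|t-s|+|x-x'|)$.
\end{assumption}

The forward equation then has a unique strong solution \cite{Ve}. Its transition densities satisfy two-sided Gaussian bounds \cite{Ar}.

\begin{assumption}[Backward data]\label{as:B}
The functions $f$ and $g$ are Borel, and one of the following holds for some $K$.
\begin{itemize}
\item[(L)] $|g(x)|+|f(t,x,0,0)|\le Ke^{K|x|}$ and
\[|f(t,x,y,z)-f(t,x,y',z')|\le K(|y-y'|+|z-z'|).\]
\item[(Q)] $|g(x)|+|f(t,x,0,0)|\le K$ and
\[|f(t,x,y,z)-f(t,x,y',z')|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|.\]
\end{itemize}
\end{assumption}

By $(Y,Z)$ we mean the unique square-integrable solution in case (L), and the unique solution with bounded $Y$ in case (Q). For existence, uniqueness and stability see \cite{PP,Ko} and \cite[Chapters 4 and 7]{Zh}.

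\begin{assumption}[Structural condition]\label{as:S}
The function $f_0(t,y):=f(t,x,y,0)$ does not depend on $x$.
\end{assumption}

The hypotheses of \cite[Theorem 2.12]{BS} imply all three assumptions, in case (L).

\subsection{Main theorems and remarks}

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:F}--\ref{as:S} hold, and let $t\in(0,T)$. If $g$ is a.e.\ constant, then $Y_t$ is deterministic. Otherwise there are $c,C>0$ such that
\begin{equation}\label{eq:main}
\P(Y_t\in\Gamma)\le C\exp\Bigl(-c\Bigl(\log\log\frac1{|\Gamma|}\Bigr)^2\Bigr)
\end{equation}
for every Borel set $\Gamma\subset\R$ with $0<|\Gamma|\le1/3$. In particular $Y_t$ has a density $p_t$, and $\int p_t(\log^+p_t)^k\dd y<\infty$ for every $k$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $d\ge2$, $T=1$ and $f=0$. Each of the following occurs for some non-constant $g\in C_b^\infty$, some $b\in C_b^\infty$ and some bounded, uniformly elliptic $\sigma$.
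\begin{itemize}
\item[(a)] $\sigma\in C_b^\infty$, and for each $t\in(0,1)$ there is $C$ such that, for all small $\varepsilon>0$,
\[\P(|Y_t|\le\varepsilon)\ge\exp\bigl(-C(\log\log(1/\varepsilon))^2\bigr).\]
\item[(b)] $\sigma$ is Lipschitz in $t$ and H\"older of every order less than one in $x$, and $\P(Y_t=0)>0$ for every $t\in(0,1)$. Here $X$ is a weak solution.
\item[(c)] $\sigma$ is Lipschitz in $x$ and H\"older of every order less than one in $t$, and $Y_t=0$ for every $t\le1/2$.
\end{itemize}
\end{thm}

The data in (a) satisfy the hypotheses of \cite{BS}. So even under those hypotheses the density can lie outside every $L^q$ with $q>1$.

Without Assumption~\ref{as:S}, a non-constant $g$ can give a deterministic $Y_t$ \cite[Remark 2.11]{BS}. The next theorem shows that this is rare. Call a terminal function \emph{exceptional at $t$} if the corresponding $Y_t$ has no density.

\begin{thm}\label{thm:generic}
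Let Assumptions \ref{as:F} and \ref{as:B} hold.
\begin{itemize}
\item[(a)] In case (L), let $\Psi$ be a finite-dimensional space of bounded Borel functions whose only element vanishing a.e.\ is $0$. Put $\mathcal E_t=\{\psi\in\Psi: g+\psi\text{ is exceptional at }t\}$. Then
\[
\dim_H\mathcal E_t\le1\quad\text{for each }t\in(0,T),\qquad\dim_H\bigcup_{0<t<T}\mathcal E_t\le3 .
\]
\item[(b)] Suppose that $f(t,x,y,z)=\lambda(t)y+h(t,x,z)$, and let $t\in(0,T)$. If two terminal functions satisfy Assumption \ref{as:B} and their difference is not a.e.\ constant, then \eqref{eq:main} holds for the difference $Y^1_t-Y^2_t$ of the solutions. Up to additive constants and null sets, at most countably many such terminal functions are exceptional at $t$.
\end{itemize}
\end{thm}

Thus, if $\dim\Psi\ge4$, the conclusion of \cite{BS} holds for almost every $\psi\in\Psi$, whatever the Lipschitz generator. The bound $1$ in (a) is attained when $f=g=0$ and $\Psi$ consists of the constants. For unbounded coefficients we have the following weaker statement.

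\begin{prop}\label{prop:unb}
Let $b$ be Borel, let $\sigma$ be locally Lipschitz in $(t,x)$ and everywhere invertible, and let $|b|+|\sigma|\le K(1+|x|)$. Suppose that Assumption \ref{as:S} holds, and that (L) holds with $K(1+|x|)^K$ in place of $Ke^{K|x|}$. If $g(X_T)$ is not a.s.\ constant, there is $t_*\in[0,T)$ such that $Y_t$ is deterministic for $t\le t_*$ and has a density for $t_*<t<T$.
\end{prop}

\begin{rem}
Three questions are not settled here: the optimal rate in \eqref{eq:main} for $d=1$, the optimality of the bound $3$ in Theorem~\ref{thm:generic}, and whether $t_*>0$ can occur in Proposition~\ref{prop:unb}.
\end{rem}

\section{Regularity of the decoupling field}\label{sec:reg}

Assumption~\ref{as:F} is in force in Sections \ref{sec:reg} and \ref{sec:pde}. We use the standard interior estimate \cite{LSU,Kr}. If $w\in\Wc$ and $|\Pc w|\le M(|w|+|\nabla w|)+F$ on $Q_{2r}$, then for $p>d+2$ and $\gamma=1-(d+2)/p$,
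\begin{equation}\label{eq:int}
\|w\|_{W^{1,2}_p(Q_r)}+\|w\|_{L^\infty(Q_r)}+\|\nabla w\|_{C^{\gamma/2,\gamma}(Q_r)}\le C\bigl(\|w\|_{L^2(Q_{2r})}+\|F\|_{L^p(Q_{2r})}\bigr).
\end{equation}
Here $C=C(d,p,r,K,M)$. The rescaling $w(t_0+\rho^2t,x_*+\rho x)$ with $\rho\le1$ does not worsen $M$ or the bounds on $A$.

\begin{prop}\label{prop:field}
Under Assumption \ref{as:B} there is $v\in\Wc$ on $[0,T)\times\R^d$ such that $Y_t=v(t,X_t)$ a.s.\ for each $t<T$, $|v|\le Ce^{C|x|}$, and
\begin{equation}\label{eq:pde}
\partial_tv+A:\nabla^2v+b\cdot\nabla v+f(t,x,v,\nabla v\,\sigma)=0\quad\text{a.e.}
\end{equation}
In case (Q), $\nabla v$ is bounded on $[0,t_1]\times\R^d$ for each $t_1<T$.
\end{prop}

\begin{proof}
\emph{Step 1: Case (L).} Put $v(s,x)=Y_s^{s,x}$, where the superscript indicates that $X$ starts from $x$ at time $s$. Suppose first that $g\in C_c^\infty$ and that $f(\cdot,\cdot,0,0)$ is bounded with compact support. Linear $W^{1,2}_p$ theory \cite{Kr} and a contraction on short time intervals solve \eqref{eq:pde} in $W^{1,2}_p([0,T]\times\R^d)$, with terminal value $g$, for any $p>d+2$. By the It\^o--Krylov formula and uniqueness for the BSDE, this solution is $v$, and $Y_t=v(t,X_t)$.

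In general, take $g_n\in C_c^\infty$ with $g_n\to g$ a.e.\ and $|g_n|\le Ce^{K|x|}$, and put $f_n=f-\mathbf 1_{\{|x|>n\}}f(t,x,0,0)$. The variable $X^{s,x}_T$ has a density, and $X^{s,x}$ has exponential moments. Hence the $L^2$ estimates for BSDEs give $|v_n|\le Ce^{K|x|}$, $v_n\to v$ pointwise, and $Y_t^n\to Y_t$ in $L^2$. By \eqref{eq:int}, $v_n$ converges weakly in $W^{1,2}_p$ and $\nabla v_n$ converges uniformly, on compact cylinders. All the assertions pass to the limit.

\emph{Step 2: Case (Q).} Let $\pi_n$ be the projection onto $\overline{B_n}$, and apply Step 1 to $f(t,x,y,\pi_nz)$. Linearization in $z$ and Girsanov's theorem bound the resulting $v_n$ uniformly. Therefore $|\Pc v_n|\le C(1+|\nabla v_n|^2)$. Fix $t_1<T$. By \cite[Chapter V, Theorem 1.1]{LSU}, the $v_n$ are H\"older continuous on $[0,t_1]\times\R^d$, with an exponent $\alpha$ and a constant independent of $n$.

Let $G=\sup_{t<t_1,\,x}(t_1-t)^{1/2}|\nabla v_n(t,x)|$, which is finite by \eqref{eq:int}. Suppose that $G\ge2+\sqrt T$. Choose $(t,x)$ where the expression is at least $G/2$, and put $r=(t_1-t)^{1/2}/G$. The bounded function $\tilde v=v_n(t+r^2\cdot,x+r\,\cdot)$ satisfies $|\nabla\tilde v|\le2$ on $Q_1$ and $|\nabla\tilde v(0,0)|\ge1/2$. Its equation has a bounded right-hand side, so \eqref{eq:int} bounds $\nabla\tilde v(0,\cdot)$ in $C^{1/2}(B_{1/2})$. Hence $\tilde v(0,\cdot)$ oscillates by at least $c$ on $B_{1/2}$. The H\"older estimate bounds this oscillation by $Cr^\alpha\le CG^{-\alpha}$. Thus $G\le C$, independently of $n$.

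A subsequence of $v_n$ now converges, as in Step 1, to a solution $v$ of \eqref{eq:pde} with the stated bounds. Stability of quadratic BSDEs gives $Y^n_t\to Y_t$ in probability, so $Y_t=v(t,X_t)$.
\end{proof}

\section{Quantitative PDE rigidity}\label{sec:pde}

\subsection{Unique continuation at small scales}

The following is contained in \cite[Theorems 2 and 3]{EFV}. There are $N_0\ge1$ and $\theta\in(0,1)$, depending only on $d,K,M$, such that every $w\in\Sc_M$ on $Q_4$ satisfies, with $u=w(0,\cdot)$,
\begin{equation}\label{eq:two}
\int_{B_1}u^2\le\Bigl(\int_{B_{1/2}}u^2\Bigr)^{\theta}\Bigl(N_0\int_{Q_4}w^2\Bigr)^{1-\theta}.
\end{equation}
If $u\not\equiv0$ on $B_1$, then $\Lambda:=N_0\log\bigl(N_0\int_{Q_4}w^2\big/\int_{B_1}u^2\bigr)\ge1$, and
\begin{align}
\int_{B_{2r}}u^2&\le e^{\Lambda}\int_{B_r}u^2&&(r\le1/2),\label{eq:doub}\\
\int_{Q_r}w^2&\le e^{\Lambda\log\Lambda}\,r^2\int_{B_r}u^2&&(r\le\Lambda^{-1/2}).\label{eq:cyl}
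\end{align}

Now let $w\in\Sc_M$ on $[0,16]\times\R^d$, and put $m(x)=\int_{B_1(x)}u^2$. Suppose that $H>0$ satisfies $H\ge N_0\int_{(0,x)+Q_4}w^2$ for all $x$ on the segment from $x'$ to $x''$. Since $B_{1/2}(x)\subset B_1(\tilde x)$ when $|x-\tilde x|\le1/2$, iteration of \eqref{eq:two} gives
\begin{equation}\label{eq:chain}
m(x')/H\le\bigl(m(x'')/H\bigr)^{\theta^j},\qquad j=\lceil2|x'-x''|\rceil .
\end{equation}
In particular, if $u$ vanishes on a unit ball then $u\equiv0$.

\begin{lem}\label{lem:local}
There is $C_*=C_*(d,K,M)$ with the following property. Let $w\in\Sc_M$ on $Q_4$, with $u=w(0,\cdot)\not\equiv0$ on $B_1$, and let $N\ge C_*\Lambda^2$. Let $I$ be a cube centred at $0$ of side $r\le e^{-N}$, and put $S=\sup_I|u|$. Then:
\begin{itemize}
\item[(a)] $S\ge r^N\|u\|_{L^2(B_1)}$;
\item[(b)] $r|\nabla u(x)-\nabla u(x')|\le e^NS\,(|x-x'|/r)^{1/2}$ for $x,x'\in I$;
\item[(c)] $S\le2|u(0)|+e^Nr\sup_E|\nabla u|$ for every measurable $E\subset I$ with $|E|\ge|I|/2$.
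\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $\lceil\log_2(2/r)\rceil$ applications of \eqref{eq:doub}, since $B_{r/2}\subset I$.

\emph{Step 1: Rescaling.} Let $\kappa\ge2\sqrt d$ be a constant depending only on $d$ and $K$, to be fixed in Step 3. Put $\tilde w(t,x)=w(r^2t,rx)/S$, $I_1=I/r$ and $E_1=E/r$. Apply \eqref{eq:cyl} at radius $2\kappa r$, and then \eqref{eq:doub} a bounded number of times to reach $B_{r/2}$. This gives $\|\tilde w\|_{L^2(Q_{2\kappa})}\le e^{C\Lambda^2}$. Take $p=2(d+2)$. The left-hand side of \eqref{eq:int} for $\tilde w$ on $Q_\kappa$ is then at most $D:=e^{C\Lambda^2}$. This proves (b).

\emph{Step 2: Freezing the coefficients.} The function $F=\partial_t\tilde w+A(0,0):\nabla^2\tilde w$ satisfies
\[
|F|\le Cr(|\tilde w|+|\nabla\tilde w|+|\nabla^2\tilde w|)\quad\text{on }Q_\kappa,
\]
so $\|F\|_{L^p(Q_\kappa)}\le CrD$. Let $w_1$ solve $\partial_tw_1+A(0,0):\nabla^2w_1=F\mathbf 1_{Q_\kappa}$ on $[0,\kappa^2]\times\R^d$, with zero terminal value. Then $|w_1|+|\nabla w_1|\le CrD$. The difference $w_0=\tilde w-w_1$ solves a homogeneous equation with constant coefficients on $Q_\kappa$, and $|w_0|\le CD$.

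The Cauchy estimates for that equation give
\[
|\partial_x^\alpha w_0(0,x)|\le CD(C_0/\kappa)^{|\alpha|}|\alpha|!\quad\text{on }B_{\kappa/2},
\]
with $C_0=C_0(d,K)$. Let $P_i$ be the Taylor polynomial of degree $n$ of $\partial_iw_0(0,\cdot)$ at the origin. Then, with $C_1=C_1(d,K)$,
\begin{equation}\label{eq:taylor}
\sup_{I_1}|\partial_i\tilde w(0,\cdot)-P_i|\le CD\bigl(r+(C_1/\kappa)^n\bigr).
\end{equation}

\emph{Step 3: The Remez inequality.} For a polynomial $P$ of degree at most $n$, the inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_{I_1}|P|\le(4d|I_1|/|E_1|)^n\sup_{E_1}|P|$. The factor is at most $(8d)^n$. Fix $\kappa\ge8deC_1$ and put $\eta=\sup_{E_1}|\nabla\tilde w(0,\cdot)|$. Using \eqref{eq:taylor} on $E_1$ and on $I_1$, we obtain
\[
\sup_{I_1}|\partial_i\tilde w(0,\cdot)|\le(8d)^n\eta+CDr(8d)^n+CDe^{-n}.
\]
Choose $n\le C\Lambda^2$ so that the last term is at most $1/(4d)$. If $C_*$ is large, the middle term is also at most $1/(4d)$, and $d(8d)^n\le e^N$. Consequently
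\[
1=\sup_{I_1}|\tilde w(0,\cdot)|\le|\tilde w(0,0)|+\tfrac12\sum_i\sup_{I_1}|\partial_i\tilde w(0,\cdot)|\le|\tilde w(0,0)|+\tfrac12e^N\eta+\tfrac14 ,
\]
which implies (c).
\end{proof}

\subsection{Backward uniqueness}

\begin{lem}\label{lem:bu}
Let $w\in\Sc_M$ on $[t_0,t_1]\times\R^d$, with $|w|\le Ce^{C|x|}$. If $w(t_0,\cdot)=0$, then $w=0$.
\end{lem}

\begin{proof}
Fix $t_2\in(t_0,t_1)$ and put $\phi=e^{-\kappa\sqrt{1+|x|^2}}w$. For large $\kappa$, \eqref{eq:int} gives $\phi\in W^{1,2}_2([t_0,t_2]\times\R^d)$. Since $\nabla A$ is bounded, $F=\Pc\phi$ satisfies $|F|\le C(|\phi|+|\nabla\phi|)$.

Write $\mathcal A\phi=-\diver(A\nabla\phi)$, so that $\partial_t\phi=\mathcal A\phi+F$. With norms and inner products in $L^2(\R^d)$, put $H=\|\phi\|^2$ and $\nu=\langle A\nabla\phi,\nabla\phi\rangle/H$. Where $H>0$, these functions are locally absolutely continuous, and $\|F\|^2\le C(1+\nu)H$. Hence $H'\le C(1+\nu)H$. The function $\xi=\mathcal A\phi-\nu\phi$ is orthogonal to $\phi$, so
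\[
H\nu'=2\|\xi\|^2+2\langle\xi,F\rangle+\langle\partial_tA\,\nabla\phi,\nabla\phi\rangle\ge-C(1+\nu)H .
\]
Suppose that $H(t_2)>0$, and let $\tau$ be the last zero of $H$ before $t_2$. On $(\tau,t_2]$ the function $e^{Ct}(1+\nu)$ is nondecreasing, so $\nu$ is bounded. Therefore $H(t_2)\le CH(t)$ on this interval. Letting $t\downarrow\tau$ gives a contradiction.
\end{proof}

\subsection{Level sets and critical sets}

\begin{prop}\label{prop:level}
Let $u\in C^1(\R^d)$ be non-constant, and let $t_0<t_1$. Suppose that for each $y\in\R$ there is $w_y\in\Sc_M$ on $[t_0,t_1]\times\R^d$ with
\begin{equation}\label{eq:family}
w_y(t_0,\cdot)=u-y,\qquad|w_y(t,x)|\le M(e^{M|x|}+|y|).
\end{equation}
Then there is $C$ such that, for all $R\ge1$ and all Borel sets $\Gamma$ with $|\Gamma|\le1$,
\begin{equation}\label{eq:level}
\bigl|\{x\in[-R,R]^d:u(x)\in\Gamma\}\bigr|\le CR^d\,|\Gamma|^{\exp(-CR)} .
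\end{equation}
Moreover $|\{\nabla u=0\}|=0$.
\end{prop}

\begin{proof}
After a translation and a parabolic rescaling, we may assume that $t_0=0$, $t_1\ge16$, and $u$ is non-constant on $B_1$. Thus $m_0=\inf_y\int_{B_1}(u-y)^2>0$. We may also assume that $R$ is an integer.

\emph{Step 1: The doubling exponent.} Let $x_*\in[-R,R]^d$ and $w=w_{u(x_*)}$. By \eqref{eq:family}, $|u(x_*)|\le e^{CR}$. We can therefore use \eqref{eq:chain} with $x'=0$, $x''=x_*$ and $H=e^{CR}\ge m_0$. It gives
\[
\log\frac H{m(x_*)}\le\theta^{-CR}\log\frac H{m_0}\le e^{CR}.
\]
So there is $N=e^{CR}$, independent of $x_*$ and as large as we need, such that Lemma~\ref{lem:local} applies to $w$ centred at $x_*$, and $m(x_*)^{1/2}\ge e^{-N}$.

\emph{Step 2: One subdivision.} Put $q=\lceil e^{5N}\rceil$. Let $I\subset[-R,R]^d$ be a cube with centre $x_*$ and side $r=q^{-j}$, where $j\ge1$, and put $S=\sup_I|u-u(x_*)|$. Lemma~\ref{lem:local}(a) gives $S\ge r^{2N}$. Since $w(0,x_*)=0$, part (c) shows that the set
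\[
G=\{x\in I:\ r|\nabla u(x)|\ge\tfrac12e^{-N}S\}
\]
has measure greater than $|I|/2$. Divide $I$ into $q^d$ equal subcubes, and call a subcube \emph{good} if it meets $G$. At least half of the subcubes are good.

By part (b), $r\nabla u$ varies on a subcube by at most $e^NS(\sqrt d/q)^{1/2}\le e^{-N}S/(4\sqrt d)$. Hence on each good subcube $J$ some partial derivative has constant sign and satisfies
\[
|\partial_iu|\ge\frac{e^{-N}S}{4\sqrt d\,r}\ge r^{4N}.
\]
A change of variables along lines in the direction $x_i$, together with $q\le e^{6N}$, gives
\begin{equation}\label{eq:good}
|J\cap u^{-1}(\Gamma)|\le(r/q)^{d-1}r^{-4N}|\Gamma|=q^{j+1+4Nj}|J||\Gamma|\le e^{36N^2j}|J||\Gamma| .
\end{equation}

\emph{Step 3: Iteration.} Tile $[-R,R]^d$ by cubes of side $1/q$. Subdivide each one as in Step 2, set the good subcubes aside, and repeat with the others. After $k$ rounds the remaining cubes have total volume at most $2^{-k}(2R)^d$. They contain every critical point of $u$ in $[-R,R]^d$, so the critical set is null. By \eqref{eq:good},
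\[
|[-R,R]^d\cap u^{-1}(\Gamma)|\le(2R)^d\bigl(2^{-k}+e^{36N^2k}|\Gamma|\bigr).
\]
If $|\Gamma|=0$, let $k\to\infty$. Otherwise take $k=\lfloor\log(1/|\Gamma|)/(72N^2)\rfloor$. The right-hand side is then at most $3(2R)^d|\Gamma|^{1/(144N^2)}$, which proves \eqref{eq:level}.
\end{proof}

\begin{rem}\label{rem:local}
For fixed $R$, this proof uses the hypotheses only on a bounded cylinder. If the bounds on $A$, the differential inequality and the bound in \eqref{eq:family} hold only on bounded sets, with constants depending on the set, Step 1 still gives a finite $N$ for each $R$. So the conclusion $|\{\nabla u=0\}|=0$ remains true.
\end{rem}

\section{Proofs of the density theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g$ is a.e.\ constant, then $Z=0$ and $Y$ solves the ordinary differential equation $\eta'=-f_0(t,\eta)$. Suppose from now on that $g$ is not a.e.\ constant.

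Fix $t_0\in(0,T)$ and put $u=v(t_0,\cdot)$. For $y\in\R$, let $\eta_y$ solve this differential equation with $\eta_y(t_0)=y$, so that $|\eta_y|\le C(1+|y|)$. By \eqref{eq:pde}, $w_y=v-\eta_y$ satisfies
\[
\partial_tw_y+A:\nabla^2w_y+b\cdot\nabla w_y=f(t,x,\eta_y,0)-f(t,x,v,\nabla v\,\sigma).
\]
On $[t_0,t_1]\times\R^d$ with $t_1<T$, the right-hand side is bounded by $C(|w_y|+|\nabla w_y|)$. In case (Q) this uses the gradient bound of Proposition~\ref{prop:field}. Hence $w_y\in\Sc_M$ and \eqref{eq:family} holds, with $M$ independent of $y$.

If $u\equiv y$, then Lemma~\ref{lem:bu} gives $Y_t=\eta_y(t)$ for $t_0\le t<T$. By continuity $g(X_T)=\eta_y(T)$ a.s. This is impossible, because $X_T$ has a positive density. So $u$ is non-constant, and Proposition~\ref{prop:level} applies. With $L=\log(1/|\Gamma|)$, the Gaussian upper bound for $X_{t_0}$ gives
\[
\P(Y_{t_0}\in\Gamma)\le Ce^{-cR^2}+CR^d\exp(-Le^{-CR}).
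\]
For large $L$, take $R=(\log L)/(2C)$. The second term is then at most $C(\log L)^de^{-\sqrt L}$, and \eqref{eq:main} follows. Bounded $L$ is covered by enlarging $C$.

Absolute continuity is immediate. Finally $|\{p_{t_0}>e^s\}|\le e^{-s}$, so \eqref{eq:main} gives $\P(\log p_{t_0}(Y_{t_0})>s)\le Ce^{-c\log^2s}$ for large $s$. Therefore $\log^+p_{t_0}(Y_{t_0})$ has all moments.
\end{proof}

We use one elementary fact below. Near a non-critical point, a $C^1$ function pulls null sets back to null sets. Since $X_t$ has a density,
\begin{equation}\label{eq:crit}
Y_t\text{ has no density}\quad\Longrightarrow\quad|\{\nabla v(t,\cdot)=0\}|>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We begin with (b). Let $v^1,v^2$ be the two decoupling fields, and fix $t_0\in(0,T)$. The functions
\[
w_y=v^1-v^2-y\exp\Bigl(-\int_{t_0}^t\lambda(s)\dd s\Bigr)
\]
belong to $\Sc_M$ on $[t_0,t_1]\times\R^d$, for $t_1<T$. They satisfy \eqref{eq:family} with $u=(v^1-v^2)(t_0,\cdot)$. The preceding proof shows that $u$ is non-constant and that \eqref{eq:main} holds for $Y^1_{t_0}-Y^2_{t_0}$.

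By Proposition~\ref{prop:level}, $\nabla u\ne0$ a.e. The critical sets of $v^1(t_0,\cdot)$ and $v^2(t_0,\cdot)$ therefore meet in a null set. A family of sets of positive measure with pairwise null intersections is countable, so \eqref{eq:crit} completes the proof of (b).

For (a), give $\Psi$ the supremum norm, and let $v^\psi$ be the decoupling field for $g+\psi$. Fix $t_2<T$, $R\ge1$, and $\rho\le1$ with $16\rho^2<T-t_2$. By countable stability of Hausdorff dimension, it suffices to consider $\|\psi\|\le R$, times in $(0,t_2]$, and critical sets meeting $B_R$ in positive measure.

\emph{Step 1: A uniform lower bound.} For $\psi\ne\psi'$, put
\[
w=\frac{v^\psi-v^{\psi'}}{\|\psi-\psi'\|},\qquad\chi=\frac{\psi-\psi'}{\|\psi-\psi'\|}.
\]
By (L) and the $L^2$ stability estimate, $w\in\Sc_M$, $|w|\le C$, and
\begin{equation}\label{eq:term}
\bigl\|w(s,X_s)-\E[\chi(X_T)\mid\mathcal F_s]\bigr\|_{L^2}\le C\sqrt{T-s},
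\end{equation}
with constants independent of $\psi$ and $\psi'$. We claim that $\|w(t,\cdot)\|_{L^2(B_\rho(x))}\ge c$, uniformly over these $w$, $t\le t_2$ and $|x|\le R$.

Otherwise, by \eqref{eq:int} and compactness of the unit sphere of $\Psi$, a sequence of such pairs converges to a pair $(w,\chi)$ with the following properties: $w$ is bounded and belongs to $\Sc_M$, $\|\chi\|=1$, \eqref{eq:term} holds, and $w(t,\cdot)$ vanishes on a ball of radius $\rho$ for some $t\le t_2$. By \eqref{eq:chain} and Lemma~\ref{lem:bu}, $w=0$ on $[t,T)\times\R^d$. Letting $s\uparrow T$ in \eqref{eq:term} gives $\chi(X_T)=0$ a.s. Thus $\chi=0$ a.e., a contradiction.

After rescaling by $\rho$, Lemma~\ref{lem:local} therefore applies to all these $w$ with a single $N$. By parts (a) and (c), for each cube $I\subset B_R$ of side at most $\rho e^{-N}$, with centre $x_I$,
\begin{equation}\label{eq:obs}
\|\psi-\psi'\|\le C_I\Bigl(|(v^\psi-v^{\psi'})(t,x_I)|+\sup_E|\nabla(v^\psi-v^{\psi'})(t,\cdot)|\Bigr)
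\end{equation}
whenever $t\le t_2$, $E\subset I$ and $|E|\ge|I|/2$.

\emph{Step 2: Covering.} For such a cube, let $\Sigma_I$ be the set of pairs $(t,\psi)$ for which $\nabla v^\psi(t,\cdot)$ vanishes on at least three quarters of $I$. By \eqref{eq:crit} and Lebesgue's density theorem, the countably many $\Sigma_I$ with $I$ dyadic contain all the exceptional pairs under consideration.

Let $(t,\psi),(t',\psi')\in\Sigma_I$, and let $E$ be the intersection of the two critical sets with $I$. Then $|E|\ge|I|/2$. Fix $\gamma<1/2$. By \eqref{eq:int}, $v^{\psi'}$ and $\nabla v^{\psi'}$ are $\gamma$-H\"older in time on $[0,t_2]\times I$, uniformly for $\|\psi'\|\le R$. Hence $|\nabla(v^\psi-v^{\psi'})(t,\cdot)|\le C|t-t'|^\gamma$ on $E$, and \eqref{eq:obs} gives
\[
\|\psi-\psi'\|\le C\bigl(|v^\psi(t,x_I)-v^{\psi'}(t',x_I)|+|t-t'|^\gamma\bigr).
\]
The points $(t,v^\psi(t,x_I))$ lie in a bounded subset of $\R^2$. Cover it by $O(\varepsilon^{-1-1/\gamma})$ rectangles of size $\varepsilon^{1/\gamma}\times\varepsilon$. The functions $\psi$ belonging to one rectangle form a set of diameter $O(\varepsilon)$. So the projection of $\Sigma_I$ to $\Psi$ has dimension at most $1+1/\gamma$, and we let $\gamma\uparrow1/2$. For fixed $t$, only $O(\varepsilon^{-1})$ rectangles are needed.
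\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unb}]
The coefficients $b(t,\pi_nx)$ and $\sigma(t,\pi_nx)$ satisfy Assumption~\ref{as:F}. The corresponding diffusions agree with $X$ until it leaves $B_n$, and their moments are bounded uniformly in $n$. Hence $X_t$ has a density for $t>0$. By $L^2$ stability, their decoupling fields are locally uniformly bounded and converge pointwise. As in Proposition~\ref{prop:field}, the limit $v\in\Wc$ solves \eqref{eq:pde}, and $Y_t=v(t,X_t)$.

Apply Remark~\ref{rem:local} to $w_y=v-\eta_y$. Together with \eqref{eq:crit}, it shows that each $Y_t$ with $0<t<T$ is deterministic or has a density. The set of times at which $Y$ is deterministic is closed, contains $0$, and omits $T$. If it contains $t$, it contains $[0,t]$, by Assumption~\ref{as:S} and uniqueness for the BSDE. Let $t_*$ be its maximum.
\end{proof}

\section{Optimality}\label{sec:sharp}

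\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to treat $d=2$, since we can add independent Brownian coordinates. We construct $u\in C_b^\infty([0,1]\times\R^2)$ and coefficients $A,b$ such that
\begin{equation}\label{eq:ex}
\partial_tu+A:\nabla^2u+b\cdot\nabla u=0 .
\end{equation}
With $\sigma=(2A)^{1/2}$ and $g=u(1,\cdot)$, It\^o's formula then gives $Y_t=u(t,X_t)$.

Let $n_0$ be large. For $n\ge n_0$, take
\[
k_n=2^n,\quad\ell_n=1\quad\text{for (a)};\qquad k_n=n^4,\quad\ell_n=\frac1{n\log^2n}\quad\text{for (b) and (c)}.
\]
Put $\delta_n=k_{n+1}-k_n$, $s_{n_0}=0$, $s_{n+1}=s_n+10\ell_n$, and $I_n(i,j)=[s_n+i\ell_n,s_n+j\ell_n]$. In every case $\varepsilon_n=e^{-\delta_n\ell_n}$ decays faster than any power of $\ell_n/k_n$. For (b) and (c), $s_\infty=\lim s_n<1/2$. All interpolations and cutoffs on the intervals $I_n(i,i+1)$ are rescaled copies of one smooth monotone step function that is constant near both endpoints.

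\emph{Step 1: Amplitudes.} Define $\alpha_n>0$ on $I_{n-1}(5,10)\cup I_n(0,4)$ through its decay rate $\kappa_n=-\alpha_n'/\alpha_n$. This rate equals $k_n$ on $I_{n-1}(5,9)$, equals $k_n+3\delta_n$ on $I_n(0,4)$, and is interpolated in between. For $n=n_0$ only the interval $I_{n_0}(0,4)$ is present. Define $\beta_n>0$ on $I_n(0,9)$, with constant decay rate $\mu_n=k_n+2\delta_n$. Normalize by
\[
\alpha_{n_0}(0)=1,\qquad\beta_n=\alpha_n\text{ at }s_n+2\ell_n,\qquad\alpha_{n+1}=\beta_n\text{ at }s_n+7\ell_n .
\]
At each crossing the two rates differ by $\delta_n$. Hence, on the four \emph{switching intervals},
\[
\begin{array}{ll}
\beta_n\le\varepsilon_n\alpha_n\ \text{ on }I_n(0,1),&\qquad\alpha_n\le\varepsilon_n\beta_n\ \text{ on }I_n(3,4),\\[2pt]
\alpha_{n+1}\le\varepsilon_n\beta_n\ \text{ on }I_n(5,6),&\qquad\beta_n\le\varepsilon_n\alpha_{n+1}\ \text{ on }I_n(8,9).
\end{array}
\]
Let $m(s)$ be the largest amplitude defined at $s$. It is continuous and decays at rate at least $k_n$ on $I_n(0,10)$. Therefore
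\begin{equation}\label{eq:decay}
m\le\exp(-10k_{n-1}\ell_{n-1})\quad\text{on }I_n(0,10),\quad n>n_0 .
\end{equation}

\emph{Step 2: Modes.} Let $\Pc_0=\partial_t+a(s)\partial_1^2+\partial_2^2$. For (a) and (b), take $s=x_2$ and
\[
U_n=\alpha_n(s)\cos(k_nx_1),\qquad V_n=\beta_n(s)\cos(2\mu_n^2t+\mu_ns),\qquad a=\frac{\kappa_n^2-\kappa_n'}{k_n^2}.
\]
For (c), take $s=1-t$ and
\[
U_n=\alpha_n(s)\cos(\sqrt{k_n}\,x_1),\qquad V_n=\beta_n(s)\cos(\sqrt{\mu_n}\,x_2),\qquad a=\frac{\kappa_n}{k_n}.
\]
These formulas define $a$ on the domain of $\alpha_n$, and we interpolate $a$ on the gaps $I_n(4,5)$. Direct computation gives $\Pc_0U_n=\Pc_0V_n=0$. For (b) and (c), set $a=1$ when $s\ge s_\infty$.

For (a) and (b) we must also cover $s<0$. Extend $\kappa_{n_0}$, and with it $\alpha_{n_0}$ and $a$, smoothly to $s<0$, so that $0\le\kappa_{n_0}'\le1/2$ and $\kappa_{n_0}=0$ near $-\infty$. Multiply $U_{n_0}$ by $e^t$, and add $k_{n_0}^{-2}$ to $a$ on its domain before interpolating. Then $U_{n_0}$ is bounded, $\Pc_0U_{n_0}=0$ still holds, and $a\ge k_{n_0}^{-2}/2$ for $s\le0$.

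For large $n_0$, the function $a$ is bounded above and away from zero, and $a\ge1$ on the switching intervals. In case (a), all its derivatives are bounded. In cases (b) and (c), $a-1$ consists, for $s\ge0$, of disjoint bumps of height $O(1/n)$ and slope $O(\log^2n)$. So $a$ is H\"older continuous of every order less than one.

Put $J(w)=|\nabla w|^2+|\nabla^2w|^2$, using the Frobenius norm. For each mode, $J$ is at least half the square of its amplitude. This is immediate except for the modes $V_n=\beta_n\cos\varphi$ of cases (a) and (b). For these,
\[
\partial_2V_n=-\mu_n\beta_n(\cos\varphi+\sin\varphi),\qquad\partial_2^2V_n=2\mu_n^2\beta_n\sin\varphi,
\]
and $(\cos\varphi+\sin\varphi)^2+4\sin^2\varphi\ge3-\sqrt5>1/2$.

\emph{Step 3: Gluing.} On each switching interval, multiply the weaker mode by a cutoff in $s$ that turns it on or off. Let $u$ be the sum of the resulting modes. For (b) and (c), set $u=0$ when $s\ge s_\infty$. On $I_n(0,10)$, the derivatives of $u$ of order $j$ are at most $C_j(k_n/\ell_n)^{2j}m$. By \eqref{eq:decay}, $u\in C_b^\infty$, and $g=u(1,\cdot)$ is plainly non-constant.

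The error $F=\Pc_0u$ is supported in the switching intervals. On those contained in $I_n(0,10)$, its derivatives of order $j$ are at most $C_j(k_n/\ell_n)^{2j+4}\varepsilon_nm$. There we also have $J(u)\ge m^2/4$, provided that $n_0$ is large. Define
\[
A=\begin{pmatrix}a&0\\0&1\end{pmatrix}-\frac{F\,\nabla^2u}{J(u)},\qquad b=-\frac{F\,\nabla u}{J(u)},
\]
where both quotients are taken to be zero outside the switching intervals. Then \eqref{eq:ex} holds. On $I_n(0,10)$, the derivatives of order $j$ of the quotients are at most $C_j(k_n/\ell_n)^{C_j}\varepsilon_n$, with $C_j$ independent of $n_0$. Hence the quotients belong to $C_b^\infty$, and they have norm at most $1/2$ for large $n_0$. So $A$ is uniformly elliptic, and $b$ and $\sigma$ have the stated regularity.

\emph{Step 4: Conclusion.} In case (a), \eqref{eq:decay} gives $|u|\le C\exp(-2^{x_2/10})$ for $x_2\ge10$. Thus $|Y_t|\le\varepsilon$ whenever the second coordinate of $X_t$ exceeds $10\log_2\log(C/\varepsilon)$. The Gaussian lower bound for $X_t$ proves (a).

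In case (b), $u$ vanishes on the half-plane $x_2\ge s_\infty$. The variable $X_t$ lies there with positive probability, by the support theorem \cite{SV}. In case (c), $u(t,\cdot)=0$ for $t\le1-s_\infty$.
\end{proof}

\section{Applications}\label{sec:app}

In each example $X$ satisfies Assumption~\ref{as:F} and $t\in(0,T)$.

\subsection{Non-smooth payoffs and generators}

Let $f=\lambda(t)y+c(t)+\Theta(t,x)\cdot z$, with bounded Borel coefficients. This is the valuation model of \cite[Section 6.1]{BS} without its regularity hypotheses. Theorem~\ref{thm:main} covers basket calls $g(x)=(\sum_i\omega_ie^{x_i}-k)^+$ with positive weights. It also covers digital payoffs $g=\mathbf 1_D$, for any Borel set $D$ such that neither $D$ nor its complement is null.

Likewise, the regularization in the eikonal model of \cite[Section 6.2]{BS} is unnecessary. The generator $\lambda(t)y+c(t,x)|zB(t,x)^{\mathsf T}|$, with bounded Borel $\lambda,c,B$, satisfies the conditions on $f$ in (L) and Assumption~\ref{as:S}.

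\subsection{Exponential utility indifference prices}

Split $z=(z',z'')$ into hedgeable and unhedgeable components. Let $\vartheta(t,x)$ be a bounded Borel market price of risk, and let $\gamma>0$ be the risk aversion. By \cite{HIM}, exponential utility maximization with a bounded liability $g(X_T)$ leads to the generator
\[
f(t,x,z)=\frac\gamma2|z''|^2-z'\cdot\vartheta(t,x)-\frac{|\vartheta(t,x)|^2}{2\gamma}.
\]
It satisfies (Q), but in general it violates Assumption~\ref{as:S}. The indifference price is the difference between the solutions with terminal functions $g$ and $0$. By Theorem~\ref{thm:generic}(b), it has a density and satisfies \eqref{eq:main} whenever $g$ is not a.e.\ constant.

\end{document}
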